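\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theore}{Theorem}[section]
\newtheorem{pr}{Proposition}[subsection]
\newtheorem{defi}[pr]{Definition}
\theoremstyle{remark}
\newtheorem{rrema}[theore]{Remark}

\newcommand\cu{\underline{C}}
\newcommand\ca{\mathcal{A}}
\newcommand\ce{\mathcal{E}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\hrt{{\underline{Ht}}}
\newcommand\ab{\operatorname{Ab}}
\newcommand\id{\operatorname{id}}
\newcommand\nat{\operatorname{Nat}}
\newcommand\opp{^{op}}

\begin{document}

\title{On adjacent $t$-structures and Brown representability in non-negative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a weight structure on a triangulated category $\cu$ with Brown
representability. Bondarko proved that $w$ has an adjacent $t$-structure exactly
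when it is smashing, and identified the heart of this $t$-structure with the
category of product-preserving functors $\hw\opp\to\ab$. We give a short proof of
the whole theorem.

The $t$-structure and its heart both come from a single statement: $\cu_{w\ge 0}$
inherits Brown representability from $\cu$. We prove it by a filtered colimit
construction that extends one of Neeman's. Virtual $t$-truncations, weight
complexes, and the octahedral axiom are not needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

The aim of this note is to simplify the proof of a theorem of Bondarko that
produces $t$-structures out of weight structures.

The first of these notions goes back to \cite{bbd}, and the second one to
\cite{bws} and \cite{pauk}. Following \cite{bws}, one calls a $t$-structure $t$ on
a triangulated category $\cu$ {\it adjacent} to a weight structure $w$ if
$\cu_{t\ge 0}=\cu_{w\ge 0}$; see \cite{np} for a recent use of such pairs. The
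class $\cu_{t\ge 0}$ is always closed under coproducts. So $t$ can exist only if
the same holds for $\cu_{w\ge 0}$, that is, if $w$ is {\it smashing}. The main
result of \cite{bon} (Theorems 0.1 and 3.2.3 there; earlier versions are in
\cite{bpgws} and \cite{bvtr}) gives the converse and computes the heart.

\begin{theore}[Bondarko; see Theorem \ref{tmain}]\label{tintro}
Suppose that $\cu$ has coproducts and that every cohomological functor
$\cu\opp\to\ab$ that turns coproducts into products is representable.

Then a weight structure $w$ on $\cu$ has an adjacent $t$-structure $t$ if and only
if it is smashing. In this case $t$ is cosmashing, and its heart is equivalent to
the category of product-preserving additive functors $\hw\opp\to\ab$, where $\hw$
denotes the heart of $w$.
\end{theore}

The proof in \cite{bon} draws on two theories. The $t$-structure is obtained from
the virtual $t$-truncations studied in \cite{bger}. The heart is computed by means
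of the pure functors of \cite{bwcp}, which are built from weight complexes.

We replace both theories with the following statement (Proposition \ref{prep}).
\begin{quote}
{\it If $w$ is smashing, then every half exact functor $(\cu_{w\ge 0})\opp\to\ab$
that turns coproducts into products is represented by an object of
$\cu_{w\ge 0}$.}
\end{quote}
The reason is that such a functor is a filtered colimit of representable ones, and
the same colimit defines a cohomological functor on all of $\cu$. We apply the
statement twice. For an object $M$ of $\cu$, the functor $A\mapsto\cu(A,M)$ gives
the $t$-truncation of $M$. For a product-preserving $F:\hw\opp\to\ab$, the functor
$A\mapsto\nat(\cu(-,A)|_{\hw},F)$ gives the object of the heart that corresponds
to $F$.

\begin{rrema}
1. The closest earlier argument is in \S1 of Neeman's paper \cite{neet}. For the
first of the two functors above our colimit is the functor that he introduced
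there. What we add is that a weight decomposition settles its set-theoretic
problem at once, and that the construction works for every half exact functor and
therefore yields the heart too. More precise attributions are given in
\S\ref{srem}.

2. Beyond elementary category theory and the axioms, the proof uses only the two
textbook facts stated at the end of \S\ref{snot}. No result on weight structures is
taken from the literature.
\end{rrema}

The note is organized as follows. In \S\ref{sprel} we give the definitions and
their first consequences. In \S\ref{sfun} we prove the representability statement
and extend functors from $\hw$ to $\cu_{w\ge 0}$. Theorem \ref{tintro} is deduced
in \S\ref{smain}. In \S\ref{srem} we compare the argument with earlier ones.

\section{Preliminaries on $t$-structures and weight structures}\label{sprel}

In \S\ref{snot} we fix the terminology; our (homological) conventions are those of
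\cite{bon}. In \S\ref{spos} we derive the properties of $\cu_{w\ge 0}$ that will be
used.

\subsection{Notation and definitions}\label{snot}

\begin{itemize}
\item $\cu$ is a triangulated category, and $\cu(X,Y)$ is the group of morphisms
from $X$ to $Y$. A class of objects is identified with the full subcategory that it
spans.

\item The groups $\cu(X,Y)$, the objects of $\ab$, and the index sets of
(co)products are small. In \S\ref{sfun} we twice define groups that are a priori
large; each time we check that they are small up to isomorphism.

\item For classes $D$ and $E$ of objects, $D\perp E$ means that $\cu(X,Y)=0$ for
all $X\in D$ and $Y\in E$. The largest such $E$ for a given $D$ is denoted by
$D^\perp$, and the largest such $D$ for a given $E$ by ${}^\perp E$.

\item In a distinguished triangle $X\to Y\to Z\to X[1]$ we call $Y$ an
{\it extension} of $Z$ by $X$, and $Z$ a {\it cone} of $X\to Y$.

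\item Functors into $\ab$ are additive. If $G$ is contravariant, $y\in G(Y)$, and
$f:X\to Y$, then we abbreviate $G(f)(y)$ to $yf$. We say that $G$ {\it respects
products} if all the canonical maps $G(\coprod X_i)\to\prod G(X_i)$ are bijective.
\end{itemize}

\begin{defi}\label{dstr}
For $s\in\{t,w\}$ and a couple of classes $(\cu_{s\le 0},\cu_{s\ge 0})$ put
$\cu_{s\le i}=\cu_{s\le 0}[i]$ and $\cu_{s\ge i}=\cu_{s\ge 0}[i]$. Suppose that
$\cu_{s\le 0}\subset\cu_{s\le 1}$ and $\cu_{s\ge 1}\subset\cu_{s\ge 0}$.
\begin{enumerate}
\item The couple $t$ is a {\it $t$-structure} if its classes are closed under
isomorphisms, $\cu_{t\ge 1}\perp\cu_{t\le 0}$, and each object $M$ has a
{\it $t$-decomposition}: a distinguished triangle $L\to M\to R\to L[1]$ with
$L\in\cu_{t\ge 0}$ and $R\in\cu_{t\le -1}$.

\item The couple $w$ is a {\it weight structure} if its classes are closed under
retracts, $\cu_{w\le 0}\perp\cu_{w\ge 1}$, and each object $M$ has a {\it weight
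decomposition}: a distinguished triangle $L\to M\to R\to L[1]$ with
$L\in\cu_{w\le 0}$ and $R\in\cu_{w\ge 1}$.

\item The {\it hearts} are $\hrt=\cu_{t\le 0}\cap\cu_{t\ge 0}$ and
$\hw=\cu_{w\le 0}\cap\cu_{w\ge 0}$. We call $t$ {\it adjacent} to $w$ if
$\cu_{t\ge 0}=\cu_{w\ge 0}$.

\item $w$ is {\it smashing} if $\cu$ has coproducts and $\cu_{w\ge 0}$ is closed
under them; $t$ is {\it cosmashing} if $\cu$ has products and $\cu_{t\ge 0}$ is
closed under them.

\item $\cu$ satisfies {\it Brown representability} if it has coproducts and every
cohomological functor $\cu\opp\to\ab$ that respects products is representable.
\end{enumerate}
\end{defi}

We will use two standard facts.
\begin{itemize}
\item[(F1)] For any $t$-structure, $\cu_{t\le 0}=(\cu_{t\ge 1})^\perp$ and
$\cu_{t\ge 0}={}^\perp(\cu_{t\le -1})$; see \cite[\S1.3]{bbd}.
\item[(F2)] A coproduct of distinguished triangles is distinguished; see
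Proposition 1.2.1 and Remark 1.2.2 of \cite{neebook}.
\end{itemize}

\subsection{On objects of non-negative weights}\label{spos}

From now on $w$ is a weight structure on $\cu$, and
$$\ca=\cu_{w\ge 0}.$$
A {\it preenvelope} of an object $X$ of $\cu$ is a morphism $e:X\to A$ with
$A\in\ca$ such that every morphism from $X$ into an object of $\ca$ factors through
$e$. The next statements are well known (cf. \cite{bws}).

\begin{pr}\label{pbas}
1. $\ca=(\cu_{w\le -1})^\perp$ and $\cu_{w\le 0}={}^\perp(\ca[1])$.

2. $\ca$ is closed under extensions, cones, and the products that exist in $\cu$.
If $w$ is smashing then $\hw$ is closed under $\cu$-coproducts.

3. Every object of $\cu$ has a preenvelope.

4. Every $A\in\ca$ fits into a distinguished triangle $B\to P\to A\to B[1]$ with
$B\in\ca$ and $P\in\hw$.
\end{pr}
\begin{proof}
For an object $X$, a shift of a weight decomposition of $X[1]$ gives a
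distinguished triangle $W\to X\stackrel{e}{\to}A\to W[1]$ with
$W\in\cu_{w\le -1}$ and $A\in\ca$.

1. We have $\cu_{w\le -1}\perp\ca$ by definition. If $X\in(\cu_{w\le -1})^\perp$
then $W\to X$ is zero; so $X$ is a retract of $A$ and lies in $\ca$. The second
equality is dual.

2. This follows from assertion 1. For cones, note that a cone of $A\to A'$ is an
extension of $A[1]$ by $A'$.

3. Since $\{W\}\perp\ca$, the morphism $e$ is a preenvelope.

4. Rotating a weight decomposition of $A$ we get such a triangle with $B\in\ca$ and
$P\in\cu_{w\le 0}$. Being an extension of $A$ by $B$, the object $P$ also lies in
$\ca$.
\end{proof}

\section{On functors defined in non-negative weights}\label{sfun}

In \S\ref{srep} we extend functors from $\ca$ to $\cu$ in order to represent them.
In \S\ref{sext} we extend functors from $\hw$ to $\ca$.

\subsection{Representability of half exact functors}\label{srep}

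\begin{defi}\label{dex}
A functor $G:\ca\opp\to\ab$ is {\it half exact} if the sequence
$G(A'')\to G(A')\to G(A)$ is exact for every distinguished triangle
$A\to A'\to A''\to A[1]$ with $A,A',A''\in\ca$. It is {\it left exact} if, in
addition, the first map of this sequence is always injective.
\end{defi}

\begin{pr}\label{prep}
Suppose that $\cu$ satisfies Brown representability and $w$ is smashing. Then every
half exact functor $G:\ca\opp\to\ab$ that respects products is represented by an
object of $\ca$.
\end{pr}
\begin{proof}
{\it Step 1: extension to $\cu$.} Let $\ce$ be the category of pairs $(A,a)$ with
$A\in\ca$ and $a\in G(A)$, where a morphism $(A,a)\to(A',a')$ is a morphism
$u:A\to A'$ such that $a'u=a$.

This category is filtered. Indeed, it contains $(0,0)$, and any two objects $(A,a)$
and $(A',a')$ map to $(A\oplus A',(a,a'))$. Given $u,v:(A,a)\to(A',a')$, let
$c:A'\to A''$ be the morphism to a cone of $u-v$. Then $A''\in\ca$ and
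$a'(u-v)=0$, so $a'=a''c$ for some $a''\in G(A'')$. Thus $c$ is a morphism in
$\ce$, and $cu=cv$.

For an object $X$ of $\cu$ set
$$H(X)=\varinjlim_{(A,a)\in\ce}\cu(X,A).$$
Filtered colimits are exact, so $H$ is cohomological. Write $[a,f]$ for the class
of $f:X\to A$ taken at the index $(A,a)$. Every element of $H(X)$ has this form,
and
\begin{gather}
[a'u,f]=[a',uf],\label{emove}\\
[a,f]=0\iff uf=0\text{ for some }u:(A,a)\to(A',a').\label{ezero}
\end{gather}
For $X\in\ca$ the natural homomorphism $H(X)\to G(X)$, $[a,f]\mapsto af$, has the
inverse $a\mapsto[a,\id_X]$ by (\ref{emove}). Hence $H|_{\ca}\cong G$.

{\it Step 2: $H(X)$ is small.} Let $e:X\to A$ be any preenvelope. By (\ref{emove}),
every element of $H(X)$ equals $[a,e]$ for some $a$ in the set $G(A)$.

{\it Step 3: $H$ respects products.} Take preenvelopes $e_i:X_i\to A_i$. As $w$ is
smashing, $e=\coprod e_i$ is a preenvelope of $\coprod X_i$. We identify
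$G(\coprod A_i)$ with $\prod G(A_i)$. By Step 2, the canonical map
$H(\coprod X_i)\to\prod H(X_i)$ is given by
$$[(a_i),e]\mapsto([a_i,e_i])$$
and is surjective. If all $[a_i,e_i]$ vanish, then (\ref{ezero}) gives
$u_i:(A_i,a_i)\to(A_i',a_i')$ with $u_ie_i=0$. Then $u=\coprod u_i$ is a morphism
$(\coprod A_i,(a_i))\to(\coprod A'_i,(a'_i))$ with $ue=0$, whence $[(a_i),e]=0$.

{\it Step 4: the representing object.} By Brown representability we may identify
$H$ with $\cu(-,L)$ for an object $L$ of $\cu$. Write $\id_L=[a,f]$, where
$f:L\to A$, and put $g=[a,\id_A]\in\cu(A,L)$. Then $gf=[a,f]=\id_L$. So $L$ is a
retract of $A$ and belongs to $\ca$. It represents $H|_{\ca}\cong G$.
\end{proof}

\subsection{Extending functors from the heart of $w$}\label{sext}

For an object $X$ of $\cu$ let $hX:\hw\opp\to\ab$ be the restriction of
$\cu(-,X)$. For a functor $F:\hw\opp\to\ab$ and $A\in\ca$ let
$$\widehat F(A)=\nat(hA,F)$$
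be the group of natural transformations from $hA$ to $F$.

\begin{pr}\label{pext}
1. $\widehat F$ is a left exact functor $\ca\opp\to\ab$. It vanishes on $\ca[1]$,
and $\widehat F|_{\hw}\cong F$.

2. A transformation $\theta:G\to G'$ of left exact functors $\ca\opp\to\ab$ is an
isomorphism if $\theta_P$ is bijective for all $P\in\hw$.

3. If $w$ is smashing and $F$ respects products, then so does $\widehat F$.
\end{pr}
\begin{proof}
1. The functor $h$ vanishes on $\ca[1]$ because $\hw\perp\ca[1]$; hence so does
$\widehat F$. It also follows that a triangle as in Definition \ref{dex} gives an
objectwise exact sequence $hA\to hA'\to hA''\to 0$. Applying $\nat(-,F)$ we get
left exactness. The Yoneda lemma gives $\widehat F|_{\hw}\cong F$. Lastly,
$\widehat F(A)$ is small, since it embeds into $\widehat F(P)\cong F(P)$ for $P$ as
in Proposition \ref{pbas}(4).

2. For $A\in\ca$, Proposition \ref{pbas}(4) gives a commutative diagram with exact
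rows
$$\begin{CD}
0@>>>G(A)@>>>G(P)@>>>G(B)\\
@. @VV{\theta_A}V @V{\cong}V{\theta_P}V @VV{\theta_B}V\\
0@>>>G'(A)@>>>G'(P)@>>>G'(B).
\end{CD}$$
The left square shows that $\theta_A$ is injective. This holds for every object of
$\ca$, so $\theta_B$ is injective as well. Hence $\theta_P$ identifies the kernels
of the two right-hand horizontal maps, that is, $\theta_A$ is bijective.

3. For a set $I$, endow $\cu^I$ with the componentwise triangulation and weight
structure. The functors $(A_i)\mapsto\widehat F(\coprod A_i)$ and
$(A_i)\mapsto\prod\widehat F(A_i)$ on $\ca^I$ are left exact by assertion 1 and
(F2). The canonical transformation between them is bijective on $\hw^I$, because
$\hw$ is closed under coproducts and $F$ respects products. By assertion 2, applied
to $\cu^I$, it is an isomorphism.
\end{proof}

\section{On adjacent $t$-structures and their hearts}\label{smain}

We now prove Theorem \ref{tintro} by applying Proposition \ref{prep} to the
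functors $\cu(-,M)|_{\ca}$ and $\widehat F$.

\begin{theore}\label{tmain}
Suppose that $\cu$ satisfies Brown representability, and let $w$ be a weight
structure on $\cu$.

1. A $t$-structure $t$ adjacent to $w$ exists if and only if $w$ is smashing.

2. Such a $t$ is unique and cosmashing.

3. For this $t$, the functor $N\mapsto hN=\cu(-,N)|_{\hw}$ is an equivalence from
$\hrt$ to the category of additive functors $\hw\opp\to\ab$ that respect products.
\end{theore}
\begin{proof}
1. If $t$ exists, then $\ca={}^\perp(\cu_{t\le -1})$ by (F1), and so $\ca$ is
closed under coproducts.

Now let $w$ be smashing. Put $\cu_{t\ge 0}=\ca$ and $\cu_{t\le -1}=\ca^\perp$.
Since $\ca[1]\subset\ca$, only the existence of $t$-decompositions needs proof. Fix
an object $M$. Proposition \ref{prep}, applied to $\cu(-,M)|_{\ca}$, gives
$L\in\ca$ and $\varepsilon:L\to M$ such that
\begin{equation}\label{euniv}
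\varepsilon_*:\cu(A,L)\to\cu(A,M)\text{ is bijective for all }A\in\ca.
\end{equation}
Take a distinguished triangle $L\stackrel{\varepsilon}{\to}M\to R\to L[1]$. We must
show that $\cu(A,R)=0$ for $A\in\ca$. In view of the exact sequence
$$\cu(A,L)\stackrel{\cong}{\to}\cu(A,M)\to\cu(A,R)\to\cu(A[-1],L)
\stackrel{\varepsilon_*}{\to}\cu(A[-1],M),$$
it suffices to check that any $f:A[-1]\to L$ with $\varepsilon f=0$ is zero.

Let $c:L\to E$ be the morphism to a cone of $f$. Then $\varepsilon=\varepsilon'c$
for some $\varepsilon':E\to M$. The object $E$ is an extension of $A$ by $L$ and so
lies in $\ca$. Hence (\ref{euniv}) gives $r:E\to L$ with
$\varepsilon'=\varepsilon r$. Now $\varepsilon rc=\varepsilon$, so $rc=\id_L$ by
(\ref{euniv}) again. Therefore $f=rcf=0$.

2. Uniqueness follows from (F1). Any family of objects $M_i$ has a product, since
Brown representability applies to the functor $\prod\cu(-,M_i)$. The class
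$\cu_{t\ge 0}=\ca$ is closed under products by Proposition \ref{pbas}(2).

3. By (F1) we have $\hrt=\ca\cap(\ca[1])^\perp$. Each $hN$ respects products, since
coproducts in $\hw$ are those of $\cu$ (Proposition \ref{pbas}(2)).

Let $N\in\hrt$. The cohomological functor $\cu(-,N)$ vanishes on $\ca[1]$, so its
restriction to $\ca$ is left exact. The natural map
$$h:\cu(A,N)\to\nat(hA,hN)=\widehat{hN}(A)$$
is bijective for $A\in\hw$ by the Yoneda lemma, and hence for all $A\in\ca$ by
Proposition \ref{pext}(1,2). In particular, $h$ is fully faithful on $\hrt$.

Finally, let $F:\hw\opp\to\ab$ respect products. By Propositions \ref{pext}(1,3)
and \ref{prep}, the functor $\widehat F$ is represented by some $N\in\ca$. As
$\widehat F$ vanishes on $\ca[1]$, we have $N\in\hrt$; and
$hN\cong\widehat F|_{\hw}\cong F$.
\end{proof}

\section{Some remarks on earlier work}\label{srem}

Here we compare the proof with the original one and indicate the sources of its
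ingredients.

\begin{rrema}
In \cite{bon} the $t$-truncations of $M$ represent virtual $t$-truncations of
$\cu(-,M)$. Their values at $X$ are images of maps that connect two chosen weight
decompositions of $X$. One has to know that these images are functorial and
independent of the choices, that they form cohomological functors, and that these
functors fit into a long exact sequence that characterizes them. This is imported
from Theorem 2.3.1 of \cite{bger}, and turned into a criterion for the existence of
$t$ in \S\S2.2 and 2.4 of \cite{bon}. For the heart one also needs the
classification of pure functors and its compatibility with coproducts (Theorem
2.1.2 and Proposition 2.3.2 of \cite{bwcp}).

The functors $H$ and $\widehat F$ of \S\ref{sfun} involve no choices, so their
functoriality is automatic, and their exactness properties are those of filtered
colimits and of $\nat(-,F)$. Weight decompositions occur only in Proposition
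\ref{pbas}, and we never have to compare two of them.
\end{rrema}

\begin{rrema}
1. Let $\mathcal S\subset\cu$ be closed under $[1]$, extensions, retracts, and
coproducts. In \cite[\S1]{neet} Neeman defines $H_{\mathcal S}(X,M)$ as the
(possibly large) group of equivalence classes of diagrams $X\to S\to M$ with
$S\in\mathcal S$. For $\mathcal S=\ca$ this is our $H(X)$ in the case
$G=\cu(-,M)|_{\ca}$. He shows that $H_{\mathcal S}(-,M)$ is cohomological and
respects products, and that $\mathcal S$ comes from a $t$-structure if all these
functors are representable. The retract argument of Step 4 is taken from there.
Thus Theorem \ref{tmain}(1) also follows from his results together with our Step 2.

The delicate point in \cite{neet} is smallness, which is proved for $\cu$ well
generated and $\mathcal S$ generated by a set. Accordingly, Remark 6.4 of
\cite{bon} recovers from \cite{neet} the existence of $t$ for well generated $\cu$
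only, and no description of the heart. Step 2 removes the first limitation, and the
passage to arbitrary half exact $G$ removes the second.

2. The deduction of a $t$-decomposition from (\ref{euniv}) is due to Keller and
Vossieck \cite[\S1]{kv}; we have reproduced it for completeness. Step 1 adapts the
classical argument showing that cohomological functors are filtered colimits of
representable ones; cf. \cite[\S2]{kra}.

3. The functor $\widehat F$ is the usual right Kan extension of $F$. Studying
$\hrt$ through the restricted Yoneda functor $h$ is also standard; see
\cite[\S4.4]{bws}, and \cite{liu} for general cotorsion pairs. The substance of
Theorem \ref{tmain}(3) is that {\it every} functor that respects products comes
from $\hrt$, and this is what Proposition \ref{prep} provides.
\end{rrema}

\begin{thebibliography}{Bon10b}

\bibitem[BBD82]{bbd} A. Beilinson, J. Bernstein, P. Deligne, {\it Faisceaux
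pervers}, Ast\'erisque 100 (1982).

\bibitem[Bon10a]{bws} M.V. Bondarko, {\it Weight structures vs. $t$-structures;
weight filtrations, spectral sequences, and complexes (for motives and in
general)}, J. K-Theory 6 (2010), 387--504.

\bibitem[Bon10b]{bger} M.V. Bondarko, {\it Motivically functorial coniveau spectral
sequences; direct summands of cohomology of function fields}, Doc. Math., Extra
Volume: Andrei A. Suslin's Sixtieth Birthday (2010), 33--117.

\bibitem[Bon16]{bpgws} M.V. Bondarko, {\it On torsion pairs, (well generated)
weight structures, adjacent $t$-structures, and related (co)homological functors},
arXiv:1611.00754.

\bibitem[Bon19]{bvtr} M.V. Bondarko, {\it From weight structures to (orthogonal)
$t$-structures and back}, arXiv:1907.03686.

\bibitem[Bon21]{bwcp} M.V. Bondarko, {\it On weight complexes, pure functors, and
detecting weights}, J. Algebra 574 (2021), 617--668.

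\bibitem[Bon24]{bon} M.V. Bondarko, {\it On $t$-structures adjacent and orthogonal
to weight structures}, arXiv:2403.07855.

\bibitem[KeV88]{kv} B. Keller, D. Vossieck, {\it Aisles in derived categories},
Bull. Soc. Math. Belg. S\'er. A 40 (1988), 239--253.

\bibitem[Kra00]{kra} H. Krause, {\it Smashing subcategories and the telescope
conjecture --- an algebraic approach}, Invent. Math. 139 (2000), 99--133.

\bibitem[Liu15]{liu} Y. Liu, {\it Hearts of cotorsion pairs are functor categories
over cohearts}, arXiv:1504.05271.

\bibitem[Nee01]{neebook} A. Neeman, {\it Triangulated categories}, Annals of
Mathematics Studies 148, Princeton University Press, 2001.

\bibitem[Nee21]{neet} A. Neeman, {\it The $t$-structures generated by objects},
Trans. Amer. Math. Soc. 374 (2021), 8161--8175; arXiv:1808.05267.

\bibitem[NiP26]{np} T. Nikolaus, P. P\"utzst\"uck, {\it Unbounded weight
structures: (re)construction and completion}, arXiv:2605.00783.

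\bibitem[Pau08]{pauk} D. Pauksztello, {\it Compact corigid objects in triangulated
categories and co-$t$-structures}, Cent. Eur. J. Math. 6 (2008), 25--42.

\end{thebibliography}

\end{document}
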